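# Exact minimax change detection and identification with several alternatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moustakides proved in 1986 that CUSUM is exactly optimal under Lorden's criterion for i.i.d. data and one known post-change law. We solve the problem for a compact family of post-change laws and dependent data, at every false alarm level. The optimal rule is a recursive CUSUM with coupled resetting levels and a convex stopping region. For finitely many i.i.d. alternatives, we also find the exact form of the optimal rule when the alternative must be identified, with error controlled at every change time. The multichart CUSUM is inadmissible in the standard Gaussian models, yet it is within $\gamma^{-\kappa}$ of the minimax delay at run length $\gamma$. Finally, we determine the first-order minimax identification delay for all relative rates of the two errors.

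## 1. Introduction

A data stream changes its law at an unknown time. The observer must detect the change quickly and say which change occurred. Tartakovsky [1] studies this problem for dependent data and composite alternatives, to first order and with a prior on the change time. He closes by noting that a prior-free formulation is more relevant in practice. We work with the classical one, due to Lorden [2].

### Previous results

*Exact optimality.* CUSUM solves Lorden's problem for one i.i.d. alternative (Moustakides [3]; see also Ritov [4]). To my knowledge, the known exact extensions in discrete time reduce to that case, through a special likelihood ratio structure [5] or a least favourable alternative [6]. Exact results for other criteria cover Bayesian identification [7], averaged finite-horizon delays [8], and Pollak's criterion with one i.i.d. alternative (Tajer [9]).

*Asymptotic detection.* First-order optimality is known for exponential families [2] and dependent data [10]. For $N$ alternatives, the multichart CUSUM is within $O(1)$ of optimal (Fellouris and Sokolov [11]). In symmetric Brownian models a constant gap likewise remains, proportional to $\log N$ [12, 13].

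*Identification.* The minimax theory is due to Nikiforov [14], with extensions in [15, 16]. Warner and Fellouris [17] pose the problem of minimizing Lorden's delay to first order while controlling misidentification at as many change times as possible. In [18] they control all change times for independent streams with one affected stream, provided the false alarm rate vanishes sufficiently faster than the misidentification probability.

### New results

- Theorem 1 solves Lorden's problem exactly for composite alternatives and dependent data.
- Theorem 2 gives the exact form of optimal detection–identification rules.
- Theorems 3 and 4 show that the multichart CUSUM is inadmissible, and reduce its optimality gap from $O(1)$ to $\gamma^{-\kappa}$.
- Theorem 5 solves the problem of [17] for arbitrary finite families, all change times and all relative error rates.

We linearize the problem using survival probabilities, as in [9]. Using accumulated Lagrange multipliers as a state variable is an idea of Marcet and Marimon [19]. Here the multipliers play the role of Ritov's data-dependent change time.

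## 2. Model and results

Under the no-change law $P$, let $(s_n)$ be a Markov chain on a standard Borel space, with kernel $Q$ and fixed $s_0$. Let $\mathcal F_n=\sigma(s_1,\dots,s_n)$. Taking $s_n=(X_1,\dots,X_n)$ allows arbitrary dependence and nonstationarity, as in [1].

Alternatives are indexed by a compact metric space $\Theta$. Under $P_{\nu,\theta}$, the transitions after time $\nu$ have kernel $L_\theta(s,s')Q(s,ds')$. Here $L$ is positive, jointly measurable and continuous in $\theta$. Write
$$L_n(\theta)=L_\theta(s_{n-1},s_n),\qquad \Lambda_{k,n}=L_{k+1}\cdots L_n .$$
We assume that for some $\theta_0$,
$$\lim_{M\to\infty}\ \sup_s\int L_{\theta_0}\,1\{L_{\theta_0}>M\}\,Q(s,ds')=0. \tag{U}$$
This holds for all i.i.d. models, finite Markov chains, and bounded signals in Gaussian innovations. It is used only in Lemma 1(a).

A rule is a possibly randomized stopping time $T\ge1$. It is described by the adapted process $S_n=P(T>n\mid\mathcal F_n)$, which satisfies $1=S_0\ge S_1\ge\dots\ge0$. Any such process can be implemented with a fresh coin at each step, and we always use this implementation. Put
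$$\Delta_k(\theta)=E_{k,\theta}[(T-k)^+\mid\mathcal F_k]=\sum_{n\ge k}E[\Lambda_{k,n}(\theta)S_n\mid\mathcal F_k].$$
Lorden's delay is
$$J_\theta(T)=\sup_k\operatorname{ess\,sup}E_{k,\theta}[T-k\mid\mathcal F_k,T>k]=\sup_k\operatorname{ess\,sup}\frac{\Delta_k(\theta)}{S_k},$$
with $0/0=0$. For a continuous $d:\Theta\to(1,\infty)$, with minimum $d_-$ and maximum $d_+$, let
$$\mathcal C(d)=\{T:J_\theta(T)\le d(\theta)\ \text{for all }\theta\},\qquad \Gamma(d)=\sup_{T\in\mathcal C(d)}ET .$$
A rule attaining $\Gamma(d)$ is called *optimal*.

### The exact detection rule

Let $\mathcal M$ be the space of finite positive measures on $\Theta$, with the weak topology. For $N$ alternatives, $\mathcal M=[0,\infty)^N$. Write $|y|$ for total mass, $\langle f,y\rangle=\int f\,dy$, and $fy$ for the measure with density $f$ with respect to $y$. Define
$$(\mathcal BU)(s,y)=\min_{z\in\mathcal M,\ z\ge y}\Big\{1-|z|+\langle d,z-y\rangle+\int U\big(s',L(s,s')z\big)\,Q(s,ds')\Big\}. \tag{1}$$

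**Theorem 1.** Assume (U).

**(a)** The iterates $V^1=\mathcal B0$, $V^{m+1}=\mathcal B[(V^m)^+]$ converge uniformly, at a geometric rate, to a solution $V$ of $V=\mathcal B[V^+]$. It is convex, continuous and decreasing in $y$, and $\Gamma(d)=V(s_0,0)$.

**(b)** Let $\Phi(s,y)$ be any measurable minimizer in (1) for $U=V^+$. Define the *coupled CUSUM statistic*
$$Y_0=0,\qquad Y_{n+1}=L_{n+1}\,\Phi(s_n,Y_n).$$
Put $\mu_n=\Phi(s_n,Y_n)-Y_n$ and $V_n=V(s_n,Y_n)$. Every $T\in\mathcal C(d)$ satisfies
$$\Gamma(d)-ET=\sum_{k\ge0}E\langle dS_k-\Delta_k,\mu_k\rangle+EV_T^++E\sum_{n<T}V_n^-, \tag{2}$$
and all terms on the right are nonnegative.

**(c)** An optimal rule exists. Every optimal rule satisfies, almost surely,
$$\tau:=\inf\{n:V_n\le0\}\ \le\ T\ \le\ \inf\{n:V_n<0\}.$$
If $P(V_n=0)=0$ for all $n$, then $\tau$ is the unique optimal rule.

**(d)** Let $w>0$ be continuous on $\Theta$. The function $t\mapsto\Gamma(tw)$ is continuous on $(1/\min w,\infty)$ and takes every value $\gamma>1$. If $\Gamma(tw)=\gamma$, then
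$$\min_{T:\,ET\ge\gamma}\ \sup_\theta\frac{J_\theta(T)}{w(\theta)}=t,$$
and the minimizers are exactly the optimal rules for $d=tw$.

For i.i.d. data, $V$ and $\Phi$ do not depend on $s$. With $N$ alternatives, the rule then updates $N$ numbers and stops on entering the convex set $\{V\le0\}$.

**Corollary.**

(i) For one alternative, every optimal rule is a CUSUM with a state-dependent floor and threshold. It updates $Y_{n+1}=\max\{Y_n,z(s_n)\}L_{n+1}$, continues if $Y_n<b(s_n)$, and stops if $Y_n>b(s_n)$. For i.i.d. data, $z$ and $b$ are positive constants, which recovers Moustakides' theorem.

(ii) For i.i.d. data, $\tau$ is the unique optimal rule in each of these cases:

- $\Theta$ is finite and the $L_1(\theta)$ are independent and atomless under $P$ (independent streams).
- $L_n(\theta)=e^{\theta X_n-\psi(\theta)}$, with $\Theta\subset(0,\infty)$ and $X_n$ atomless.

### The exact identification rule

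Theorems 2–5 concern i.i.d. data with distinct, equivalent laws $f_0,f_1,\dots,f_N$, where $N\ge2$ and $f_0$ is the pre-change law. Let $\ell_i=\log(f_i/f_0)$. A procedure $(T,D)$ also makes a decision $D\in\{1,\dots,N\}$ at time $T$. Its worst-case misidentification probability is
$$\operatorname{Err}(T,D)=\max_i\sup_{\nu\ge0}P_{\nu,i}(D\ne i\mid T>\nu).$$
Let $\Gamma(d,\beta)$ be the supremum of $ET$ over procedures with $T\in\mathcal C(d)$ and $\operatorname{Err}\le\beta$. For $r\in[0,\infty)^N$ put $c(r)=|r|-\max_jr_j$.

**Theorem 2.** Suppose some $(T^\circ,D^\circ)$ with $T^\circ\in\mathcal C(d)$ satisfies
$$P_{\nu,i}(T^\circ>\nu,\ D^\circ\ne i)<\beta P(T^\circ>\nu)\quad\text{for all }\nu,i. \tag{3}$$
Then $\Gamma(d,\beta)$ is attained. There are vectors $\lambda_n\ge0$ and convex Lipschitz functions $W_n$ on $[0,\infty)^{2N}$ with $W_0(0,0)=\Gamma(d,\beta)$ and
$$W_n(r,y)=\min_{z\ge y}\Big\{1+\beta|\lambda_n|-|z|+\langle d,z-y\rangle+E\max\big[-c(r'),\,W_{n+1}(r',L_1z)\big]\Big\}, \tag{4}$$
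where $r'=L_1(r+\lambda_n)$. Let $\Phi_n$ be measurable minimizers, and set
$$R_0=Y_0=0,\qquad R_{n+1}=L_{n+1}(R_n+\lambda_n),\qquad Y_{n+1}=L_{n+1}\Phi_n(R_n,Y_n).$$
Almost surely, every procedure attaining $\Gamma(d,\beta)$:

- continues while $W_n(R_n,Y_n)+c(R_n)>0$;
- stops if this quantity is negative;
- chooses $D\in\arg\max_jR_T(j)$.

For any $\beta>0$, condition (3) holds for all sufficiently large $d$, by the construction in Section 7.

### The multichart CUSUM

Page's statistics are $C^i_0=0$ and $C^i_n=\max(C^i_{n-1},1)L_n(i)$. The multichart CUSUM stops when some $C_n^i$ reaches its threshold $A_i$.

**Theorem 3.** Suppose there is $\eta>0$ such that, for $i=1,2$ and every nonempty open interval $I\subset(0,\infty)$,
$$P(\ell_i\in I,\ \ell_j<-\eta\text{ for all }j\ne i)>0. \tag{5}$$
Then, for any thresholds $A_i\in(1,\infty)$, some rule has a strictly larger $ET$ than the multichart CUSUM and a strictly smaller $J_i$ for every $i$.

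Condition (5) holds for the two-sided Gaussian mean shift. It also holds for independent Gaussian streams with a shift in one stream, or in an arbitrary nonempty subset.

Let $\Gamma_i(d_i)$ be the value of the problem with alternative $i$ alone. Let $\sigma_i$ be an optimal rule for it, that is, Page's rule, possibly randomized at the threshold. Put $\sigma=\min_i\sigma_i$, using independent coins.

**Theorem 4.** Suppose $EL_1(i)^{1+\delta}<\infty$ for some $\delta>0$ and all $i$. There is $\kappa>0$ with the following properties.

**(a)** For $d_-$ large enough,
$$1\le E\sigma\sum_i\frac1{\Gamma_i(d_i)}\le\Gamma(d)\sum_i\frac1{\Gamma_i(d_i)}\le1+\Gamma(d)^{-\kappa}.$$

**(b)** Fix weights $w_i>0$. For large $\gamma$, choose $t$ with $\sum_i1/\Gamma_i(tw_i)=1/\gamma$, and put $d=tw$. Then $E\sigma\ge\gamma$ and
$$t-\gamma^{-\kappa}\le\min_{ET\ge\gamma}\max_i\frac{J_i(T)}{w_i}\le\max_i\frac{J_i(\sigma)}{w_i}\le t .$$

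**(c)** In (b), there is a decision $D$ with $\operatorname{Err}(\sigma,D)\le\gamma^{-\kappa}$. Hence (b) also holds under the added constraint $\operatorname{Err}\le\beta$, for any $\beta\ge\gamma^{-\kappa}$.

For $N$ symmetric streams, the minimax delay at run length $\gamma$ is therefore the one-stream CUSUM delay at run length $N\gamma$, up to $\gamma^{-\kappa}$. In particular, the $\log N$ penalty is unavoidable.

### Identification at all error rates

Let $I_i=E_{0,i}\ell_i$ and $I_{ij}=E_{0,i}(\ell_i-\ell_j)$, and put $I_i^*=\min\{I_i,\min_{j\ne i}I_{ij}\}$.

**Theorem 5.** Suppose all $I_i$ and $I_{ij}$ are finite. As $\gamma\to\infty$ and $\beta\to0$ at any relative rate,
$$\inf\{J_i(T):ET\ge\gamma,\ \operatorname{Err}(T,D)\le\beta\}\ \sim\ t_i:=\max\Big\{\frac{\log\gamma}{I_i},\ \frac{|\log\beta|}{I_i^*}\Big\}.$$
One procedure attains this for all $i$ simultaneously.

The classical lower bounds [14] use only the $I_{ij}$ in the second term, so they are not attainable in general. For independent streams with one affected stream, $I_i^*=I_i<I_{ij}$.

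*Scope.* The exact rules are given by dynamic programming, not in closed form. If ties have positive probability, Theorems 1 and 2 determine the rule up to tie-breaking. For detection, Step 4 of Proposition 3 below gives a fully specified rule in $\mathcal C(d)$ with run length arbitrarily close to $\Gamma(d)$, with or without ties.

## 3. Duality at a finite horizon

We compute $\Delta_k(\theta)$ using the transition kernels. By Fatou's lemma it is then lower semicontinuous in $\theta$. Checking a countable dense set of $\theta$ shows that, for $T\in\mathcal C(d)$, almost surely $\Delta_k\le dS_k$ on all of $\Theta$. Also, $T\in\mathcal C(d)$ implies $T\wedge m\in\mathcal C(d)$.

**Lemma 1.**

(a) There are $K<\infty$ and $\rho<1$ such that $P(T>n)\le K\rho^n$ for all $T\in\mathcal C(d)$ and all initial states. The constants depend on $d$ only through an upper bound for $d(\theta_0)$.

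(b) Let $T^m\in\mathcal C(d_m)$, where $d_m\to d\ge1$ uniformly. Along a subsequence, each $S^m_n$ converges weak-$*$. The limits describe a rule $T\in\mathcal C(d)$, and $ET^m\to ET$.

*Proof.* (a) Take an integer $h\ge2d(\theta_0)$. By Markov's inequality, $P_{k,\theta_0}(T>k+h)\le P(T>k)/2$. By (U), there is $M$ such that
$$P_{k,\theta_0}\big(T>k,\ \Lambda_{k,k+h}(\theta_0)>M^h\big)\le P(T>k)/4 .$$
Changing measure gives $P(k<T\le k+h)\ge M^{-h}P(T>k)/4$. Iterating proves (a).

(b) Use weak-$*$ sequential compactness of the unit ball of $L^\infty(\mathcal F_n)$ and a diagonal argument. The order constraints pass to the limit. So do the inequalities
$$\sum_{n=k}^{l}E[1_B\Lambda_{k,n}(\theta)S^m_n]\le d_m(\theta)E[1_BS^m_k],\qquad B\in\mathcal F_k .$$
Letting $l\to\infty$ shows that $T\in\mathcal C(d)$. By (a), $\sum_nES^m_n\to\sum_nES_n$. ∎

**Lemma 2.** Let $T\in\mathcal C(d)$ and $y\in\mathcal M$. Let $(\mu_k)$ be adapted and $\mathcal M$-valued, with $\sum_kES_k|\mu_k|<\infty$. Put $Y_0=y$, $Z_k=Y_k+\mu_k$ and $Y_{k+1}=L_{k+1}Z_k$. Then $\sum_nES_n|Z_n|<\infty$, and
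$$\sum_nES_n\big(\langle d,\mu_n\rangle-|Z_n|\big)=\mathrm{Slack}-\langle\Delta_0,y\rangle, \tag{6}$$
where $\mathrm{Slack}:=\sum_kE\langle dS_k-\Delta_k,\mu_k\rangle\ge0$.

*Proof.* We have $Z_n=\Lambda_{0,n}y+\sum_{k\le n}\Lambda_{k,n}\mu_k$. By Tonelli's theorem,
$$\sum_nES_n|Z_n|=\langle\Delta_0,y\rangle+\sum_kE\langle\Delta_k,\mu_k\rangle .$$
This is finite because $\Delta_k\le dS_k$, and (6) follows. ∎

We also use a telescoping identity. Let $g_k,V_k,U_k,c_k$ be adapted and integrable, with $g_k=V_k-E[U_{k+1}\mid\mathcal F_k]$ for $k<n$. Then
$$E\Big[\sum_{k<n}S_kg_k-c_T1\{T\le n\}+S_nV_n\Big]=V_0-\sum_{k=1}^nE\,\mathrm{Reg}_k, \tag{7}$$
where
$$\mathrm{Reg}_k=S_k(U_k-V_k)+(S_{k-1}-S_k)(U_k+c_k).$$
If $U_k=\max(V_k,-c_k)$, both summands of $\mathrm{Reg}_k$ are nonnegative.

**Proposition 3.** Let $a(s)$ be bounded and measurable. Let $c(s)\ge0$ be measurable, with $Q^kc$ finite for every $k\ge0$. Let $\mathcal B_a$ be the operator (1) with the constant $1$ replaced by $a(s)$. Define
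$$U^0=-c,\qquad V^k=\mathcal B_aU^{k-1},\qquad U^k=\max(-c,V^k).$$
Then, for every initial state,
$$V^m(s_0,y)=\sup_{T\in\mathcal C(d),\ T\le m}\Pi(T),\qquad \Pi(T):=E\Big[\sum_{n<T}a(s_n)-c(s_T)\Big]-\langle\Delta_0,y\rangle .$$

*Proof.* For $\varepsilon\ge0$ let $\varphi(t)=(t+\sqrt{t^2+4\varepsilon^2})/2$. This function is convex and nondecreasing, and $t^+\le\varphi(t)\le t^++\varepsilon$. Consider the smoothed recursion
$$U_\varepsilon^0=-c,\qquad V^k_\varepsilon=\mathcal B_aU_\varepsilon^{k-1},\qquad U^k_\varepsilon=-c+\varphi(V^k_\varepsilon+c).$$
Then $V_0^k=V^k$, and $V^k_\varepsilon\ge V^k$ because $\mathcal B_a$ is monotone.

*Step 1: regularity.* We show by induction that $U^k_\varepsilon$ is measurable, is convex and continuous in $y$, and satisfies $-c\le U^k_\varepsilon\le B_k:=k(\|a\|_\infty+\varepsilon)$.

Write $z=y+\mu$ in $\mathcal B_aU^k_\varepsilon$. The objective is jointly convex in $(y,\mu)$, and continuous by dominated convergence. It is at least $a(s)-|y|-Qc(s)+(d_--1)|\mu|$. At $\mu=0$ it is at most $a(s)-|y|+B_k$. So all minimizers lie in the compact set
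$$|\mu|\le\frac{Qc(s)+B_k}{d_--1}. \tag{8}$$
The minimum is therefore attained, and it is convex and continuous in $y$. The measurable maximum theorem [20, Theorem 18.19] gives measurability of the minimum and a measurable minimizer $z=\Phi^{k+1}(s,y)$. The bounds on $U_\varepsilon^{k+1}$ follow from those on $\varphi$.

*Step 2: the upper bound.* In Lemma 2 take $Z_n=\Phi^{m-n}(s_n,Y_n)$ for $n<m$. Put
$$V_n=V_\varepsilon^{m-n}(s_n,Y_n),\quad U_n=U_\varepsilon^{m-n}(s_n,Y_n),\quad c_n=c(s_n),\quad g_n=a(s_n)-|Z_n|+\langle d,\mu_n\rangle .$$
These are integrable by (8), and $g_n=V_n-E[U_{n+1}\mid\mathcal F_n]$. For $T\in\mathcal C(d)$ with $T\le m$, we have $S_m=0$ and $U_m=-c_m$. Hence (6) and (7) give
$$\Pi(T)=V^m_\varepsilon(s_0,y)-\mathrm{Slack}-\sum_{k=1}^{m-1}E\,\mathrm{Reg}_k . \tag{9}$$
Taking $\varepsilon=0$ yields $\Pi(T)\le V^m(s_0,y)$.

*Step 3: slopes.* Now let $\varepsilon>0$. Say that a convex function $F$ on $\mathcal M$ has *slope* $-h$ at $y$, for a bounded Borel function $h$, if
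$$\frac{d}{dt}\Big|_{t=0+}F\big(y+t(y'-y)\big)=-\langle h,y'-y\rangle\quad\text{for all }y'\in\mathcal M .$$
By convexity, this implies $F(y')\ge F(y)-\langle h,y'-y\rangle$.

Let $F(y)=\min_{\mu\in\mathcal M}\{H(y+\mu)+\langle d,\mu\rangle\}$ with $H$ convex. Suppose $H$ has slope $-h$ at a minimizer $z=y+\mu$. Adding a small point mass to $z$ shows that $h\le d$. Moving $z$ towards $y$ shows that $\langle d-h,\mu\rangle\le0$. Thus
$$h\le d,\qquad\langle d-h,\mu\rangle=0. \tag{10}$$
For any $y',\mu'\in\mathcal M$, it follows that
$$H(y'+\mu')+\langle d,\mu'\rangle\ge H(z)+\langle h,\mu\rangle-\langle h,y'-y\rangle+\langle d-h,\mu'\rangle\ge F(y)-\langle h,y'-y\rangle .$$
Therefore
$$F(y)-\langle h,y'-y\rangle\le F(y')\le H(y'+\mu)+\langle d,\mu\rangle .$$
Both bounds equal $F(y)$ at $y'=y$ and have slope $-h$ there. So $F$ has slope $-h$ at $y$.

Put $p^k=\varphi'(V^k_\varepsilon+c)\in[0,1]$. By induction, $V^k_\varepsilon(s,\cdot)$ has slope $-h^k(s,y,\cdot)$ at $y$, where $h^1=1$ and
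$$h^{k+1}(s,y,\theta)=1+\int L_\theta(s,s')\,p^k(s',y')\,h^k(s',y',\theta)\,Q(s,ds'), \tag{11}$$
with $y'=L(s,s')\Phi^{k+1}(s,y)$. Differentiation under the integral is valid because difference quotients of a convex function are monotone, and here they are integrable at $t=1$. Each $h^k$ satisfies (10) with $\mu=\Phi^k(s,y)-y$.

*Step 4: a nearly optimal rule.* At each time $1\le n<m$, continue with probability $p^{m-n}(s_n,Y_n)$. Stop at time $m$ at the latest.

Since $\Delta_n=S_n+E[L_{n+1}\Delta_{n+1}\mid\mathcal F_n]$, backward induction and (11) give
$$\Delta_n=S_n\,h^{m-n}(s_n,Y_n,\cdot).$$
By (10), this rule lies in $\mathcal C(d)$ and has $\mathrm{Slack}=0$. With $t=V_k+c_k$, convexity of $\varphi$ gives
$$\mathrm{Reg}_k=S_{k-1}[\varphi(t)-t\varphi'(t)]\le\varphi(0)=\varepsilon .$$
So (9) yields $\Pi(T)\ge V^m(s_0,y)-m\varepsilon$. Let $\varepsilon\downarrow0$. ∎

## 4. Proof of Theorem 1 and the Corollary

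**(a)** Apply Proposition 3 with $a=1$ and $c=0$. For the chain started at $s$, define
$$V(s,y)=\sup_{T\in\mathcal C(d)}\big\{ET-\langle\Delta_0,y\rangle\big\}. \tag{12}$$
Truncating $T$ decreases $\Delta_0$, so Lemma 1(a) gives
$$0\le V-V^m\le\sup_TE(T-m)^+\le\frac{K\rho^m}{1-\rho}.$$
Thus $V$ is measurable, and convex and continuous in $y$. The operator $\mathcal B$ does not increase uniform distances, so $V=\mathcal B[V^+]$. Clearly $V(s_0,0)=\Gamma(d)$.

Since $1\le\Delta_0\le d$, formula (12) also gives $1-|y|\le V\le K/(1-\rho)$ and
$$V(s,y)-\langle d,\mu\rangle\le V(s,y+\mu)\le V(s,y)-|\mu|\qquad(\mu\in\mathcal M). \tag{13}$$

**(b)** As in Step 1, $\Phi$ exists and $|\mu_n|$ is bounded by a constant. Since $ET<\infty$, Lemma 2 applies with $y=0$. With $g_n=1-|Z_n|+\langle d,\mu_n\rangle$, it gives
$$\sum_nES_ng_n=ET+\mathrm{Slack}.$$
Apply (7) with $U_k=V_k^+$ and $c_k=0$. Then $\mathrm{Reg}_k=S_kV_k^-+(S_{k-1}-S_k)V_k^+$. Moreover,
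$$ES_n|V_n|\le\frac{K}{1-\rho}P(T>n)+ES_n|Z_n|\to0 .$$
Letting $n\to\infty$ in (7) gives (2).

**(c)** Existence follows from Lemma 1(b). For an optimal $T$, all terms in (2) vanish. Hence $V_T\le0$, and $V_n\ge0$ for $n<T$, which are the two stated inequalities. Without ties, the two bounds on $T$ coincide.

**(d)** The function $t\mapsto\Gamma(tw)$ is nondecreasing. It is right-continuous by Lemma 1(b). For left-continuity, replace $S_n$ by $(1-\varepsilon)^nS_n$. This maps $\mathcal C(d)$ into $\mathcal C(d-\varepsilon(d-1))$, and the run length converges to $ET$ as $\varepsilon\downarrow0$.

Deterministic rules show that $\Gamma(tw)\to\infty$ as $t\to\infty$. As $t\downarrow1/\min w$, any limit of optimal rules has $J_\theta\le1$ for some $\theta$. Since $L>0$, that limit is $T=1$. So $\Gamma(tw)\to1$, and every $\gamma>1$ is attained.

Finally let $d=tw$ with $\Gamma(d)=\gamma$. Suppose $ET\ge\gamma$ and $\sup_\theta J_\theta(T)/w(\theta)<t$. Then $T$ is optimal and all its delay constraints are strict. By (2), $S_k\mu_k=0$ for all $k$. Hence $Y_T=0$ and $V_T\ge1$, contradicting (2). This proves (d). ∎

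*Proof of the Corollary.* (i) In one dimension, (1) minimizes over $[y,\infty)$ a convex function of $z$ that depends on $y$ only through an additive constant. So we may take $\Phi(s,y)=\max\{y,z(s)\}$, where $z(s)$ is a minimizer for $y=0$. By (13), $V(s,\cdot)$ has a unique zero $b(s)>0$. In the i.i.d. case, $z=0$ would give $V(0)=1+V(0)$. Hence $z>0$ and $Y_n=zC_n$, where $C_n$ is Page's statistic.

(ii) Condition on $\mathcal F_n$ and put $Z_n=\Phi(Y_n)$. If $Z_n=0$, then $V_{n+1}\ge1$. Otherwise, (13) shows that $V(L_{n+1}Z_n)$ is strictly decreasing in some coordinate of $L_{n+1}$ in the first case, and in $X_{n+1}$ in the second. In both cases it vanishes with probability zero. ∎

## 5. Proof of Theorem 2

Describe a procedure by $q_{n,j}=P(T=n,D=j\mid\mathcal F_n)$. For $n>\nu$,
$$P_{\nu,i}(T=n,D=j)=E[\Lambda_{\nu,n}(i)q_{n,j}].$$
So the objective and all constraints are affine in $q$.

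*Step 1: truncation.* Let $\Gamma^M$ be the supremum of $ET$ over procedures with $T\in\mathcal C(d)$, $T\le M$, and
$$P_{\nu,i}(\nu<T<M,\ D\ne i)\le\beta P(T>\nu)\qquad(\nu<M,\ i\le N). \tag{14}$$
Truncating a feasible procedure at $M$ gives (14). Hence $\liminf\Gamma^M\ge\Gamma(d,\beta)$.

Conversely, take nearly optimal procedures along a sequence realizing $\limsup\Gamma^M$. Extract weak-$*$ limits of the $q_{n,j}$ as in Lemma 1(b). Every finite partial sum of $\sum_{n>\nu}\sum_{j\ne i}E[\Lambda_{\nu,n}(i)q_{n,j}]$ passes to the limit. So the limit is feasible and has run length $\limsup\Gamma^M$. Thus $\Gamma^M\to\Gamma(d,\beta)$, and this value is attained.

*Step 2: multipliers.* By (3), $T^\circ\wedge M$ satisfies (14) with margins $\eta_{\nu,i}>0$ that do not depend on $M$. There are finitely many constraints in (14), so Lagrange duality under Slater's condition gives vectors $\lambda^M_\nu\ge0$ with
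$$\Gamma^M=\sup_{(T,D):\ T\in\mathcal C(d),\,T\le M}E\Big[\sum_{n<T}(1+\beta|\lambda^M_n|)-1\{T<M\}\sum_{i\ne D}R^M_T(i)\Big]. \tag{15}$$
Here $R^M_n=\sum_{\nu<n}\Lambda_{\nu,n}\lambda^M_\nu$. Evaluating at $T^\circ\wedge M$ gives $\lambda^M_\nu(i)\le\Gamma(d)/\eta_{\nu,i}$.

Apply Proposition 3 with state $(n,X_n,R^M_n)$, running reward $1+\beta|\lambda_n^M|$, and stopping cost $1\{n<M\}c(R_n^M)$. This gives functions $W^M_n(r,y)$, for $n<M$, with $W_0^M(0,0)=\Gamma^M$. They satisfy (4), with $\lambda^M$, for $n\le M-2$.

By backward induction, these functions are jointly convex and $1$-Lipschitz in $r$ for the $\ell^1$ norm. By the supremum formula in Proposition 3, they are $d_+$-Lipschitz in $y$.

*Step 3: passage to the limit.* Let $z$ be a minimizer for $W_n^M(0,0)$. Keeping either entry of the maximum in (4) gives
$$W^M_n(0,0)\ge(d_--1)|z|-|\lambda^M_n|,\qquad W^M_n(0,0)\ge W^M_{n+1}(0,0)-|\lambda^M_n|-d_+|z| .$$
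Since $W_0^M(0,0)\le\Gamma(d)$, induction shows that $W^M_n(0,0)$ is bounded in $M$ for each $n$. By Arzelà–Ascoli and a diagonal argument, along a subsequence $\lambda^M_n\to\lambda_n$, and $W^M_n\to W_n$ locally uniformly, for every $n$.

Any minimizer at $(r,y)$ satisfies
$$(d_--1)|z-y|\le W^M_n(r,y)+|y|+|r|+|\lambda_n^M| .$$
This bound and dominated convergence carry (4) to the limit. The same bound holds for the limiting minimizers, so $Y_n$ and $Z_n=\Phi_n(R_n,Y_n)$ are integrable.

*Step 4: optimal procedures.* Let $(T,D)$ be feasible. Fix $n$ and take $M>n+1$. By (14), $E(T\wedge M)$ is at most the expectation in (15) evaluated at $T\wedge M$.

Apply Lemma 2 to $T\wedge M$. Use the limiting $Z_k$ for $k<n$, and the minimizers for $W^M_k$ from time $n$ on. Drop the slack, and telescope from $n$ to $M$ as in (7), dropping the regrets. This gives
$$E(T\wedge M)\le E\Big[\sum_{k<n}S_k\big(1+\beta|\lambda^M_k|-|Z_k|+\langle d,\mu_k\rangle\big)-1\{T\le n\}\sum_{i\ne D}R^M_T(i)+S_nW^M_n(R^M_n,Y_n)\Big].$$

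Let $M\to\infty$ along the subsequence. The Lipschitz bounds justify passing to the limit. Then apply (7) with $V_k=W_k(R_k,Y_k)$, $c_k=c(R_k)$ and $U_k=\max(V_k,-c_k)$. We obtain
$$ET\le\Gamma(d,\beta)-\sum_{k=1}^nE\,\mathrm{Reg}_k-E\big[\max_jR_T(j)-R_T(D);\ T\le n\big].$$
If $ET=\Gamma(d,\beta)$, all the subtracted terms vanish for every $n$. These are the three assertions of the theorem. ∎

## 6. The multichart CUSUM

### Proof of Theorem 3

Let $T$ be the multichart CUSUM, and put $h_i=\log A_i$ and $d_i=J_i(T)$. Each $d_i$ is finite because $\ell_i$ has positive drift under $P_{0,i}$. Also $d_i>1$ by (5). By the continuity in Theorem 1(d), it suffices to show that $T$ is not optimal in $\mathcal C(d)$. Suppose it is.

The state of the chart is the vector $x_n$ with entries $x_n(i)=(\log C_n^i)^+$. The remaining run length is pathwise nonincreasing in the state. So $d_i$ is the mean run length from state $0$ under alternative $i$.

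Suppose $0<x_n(1)<h_1$. By (5), with positive probability the next observation has $\ell_1\in(h_1-x_n(1),h_1)$ and all other $\ell_j<0$. This observation stops the chart from $x_n$ but not from $0$. Hence $\Delta_n(i)<d_i$ for every $i$. The same holds if $0<x_n(2)<h_2$. By (2), $\mu_n=0$ almost surely on $\{T>n\}$ in either case.

Fix $0<\varepsilon<\min(\eta,h_1,h_2)$ and an integer $m$. Consider the event on which:

- at odd times up to $2m$, $\ell_1\in(0,\varepsilon)$;
- at even times up to $2m$, $\ell_2\in(0,\varepsilon)$;
- at time $2m+1$, $\ell_1\in(h_1,h_1+1)$;
- at each of these times, all the other $\ell_j$ are below $-\eta$.

This event has positive probability. On it, for $1\le n\le2m$, the state $x_n$ has exactly one nonzero entry. That entry is the first or second and lies in $(0,\varepsilon)$. So $T=2m+1$ and $\mu_1=\dots=\mu_{2m}=0$. Consequently
$$|Y_T|=|\Lambda_{0,2m+1}\mu_0|\le|\mu_0|\,e^{h_1+1-m(\eta-\varepsilon)} .$$
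For large $m$, (13) gives $V(Y_T)>0$ on this event. This contradicts (2). ∎

### Proof of Theorem 4

We use Lorden's theorem [2]: for one i.i.d. alternative with $0<I_i<\infty$,
$$\inf_{ET\ge\gamma}J_i(T)\sim\frac{\log\gamma}{I_i}\qquad(\gamma\to\infty). \tag{16}$$
It covers randomized rules, since the coins can be adjoined to the observations.

Write $\Gamma=\Gamma(d)$ and $\Gamma_i=\Gamma_i(d_i)$. Then $\lfloor d_-\rfloor\le\Gamma\le\Gamma_i$. By (16) and Theorem 1(d), $\log\Gamma_i\sim I_id_i$. We allow $\kappa$ to decrease during the proof.

**(a)** Clearly $\sigma\in\mathcal C(d)$, so $E\sigma\le\Gamma$. The first inequality is the classical harmonic-mean bound. On $\{\sigma_i>\sigma\}$, the continuation of $\sigma_i$ is again a rule with $J_i\le d_i$, so its conditional mean is at most $\Gamma_i$. Hence
$$\Gamma_i\le E\sigma+\Gamma_iP(\sigma_i>\sigma).$$
Equivalently, $P(\sigma_i=\sigma)\le E\sigma/\Gamma_i$. Summing over $i$ gives the first inequality.

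For the last inequality, let $V^{(i)}$, $z_i$ and $b_i$ be the value function, floor and threshold for alternative $i$ alone. The threshold for $C^i$ is $A_i=b_i/z_i$. By (13), $b_i\le\Gamma_i$ and $V^{(i)}(y)\ge\Gamma_i-d_iy$.

Since $z_i>0$, the $k=0$ term of (2) gives $E_{0,i}\sigma_i=d_i$. The rule $\sigma_i$ stops no later than the first $n$ with $\Lambda_{0,n}(i)>A_i$. So $A_i\to\infty$, and the elementary renewal theorem gives $d_i\le(1+o(1))\log A_i/I_i$. Therefore
$$A_i\ge\Gamma_i^{1-o(1)},\qquad k_i:=\frac{d_iz_i}{\Gamma_i}\le\frac{d_i}{A_i}\le\Gamma^{-1+o(1)}. \tag{17}$$

Let $T$ be optimal in $\mathcal C(d)$. It is feasible for each one-alternative problem, so (2) for that problem gives
$$\Gamma\le\Gamma_i-E(\Gamma_i-d_iz_iC^i_T)^+ .$$
That is, $\Gamma/\Gamma_i\le EG_i$, where $G_i=\min(1,k_iC^i_T)$. Separating the largest $G_i$ shows that $\sum_iG_i\le1+\sum_{i<j}\sqrt{G_iG_j}$. Thus
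$$\Gamma\sum_i\frac1{\Gamma_i}\le1+\sum_{i<j}\sqrt{k_ik_j}\ E\sqrt{C_T^iC_T^j}. \tag{18}$$

Because the laws are distinct, $\rho_0:=\max_{i\ne j}E\sqrt{L_1(i)L_1(j)}<1$. By the moment assumption and dominated convergence, there are $p\in(\frac12,1)$ and $\rho<1$ with
$$EL_1(i)^p\le\rho,\qquad E[L_1(i)L_1(j)]^p\le\rho\quad(i\ne j).$$
Put $\xi_n=(C^i_n)^p$ and $\zeta_n=(C_n^j)^p$. Then
$$E[\xi_{n+1}\mid\mathcal F_n]\le\rho(1+\xi_n),\qquad E[\xi_{n+1}\zeta_{n+1}\mid\mathcal F_n]\le\rho(1+\xi_n)(1+\zeta_n). \tag{19}$$
Sum the first inequality over $n<T\wedge m$, rearrange, and let $m\to\infty$. This gives $E\sum_{n\le T}\xi_n\le\rho\Gamma/(1-\rho)$, and the same bound holds for $\zeta$. Treating the second inequality in the same way gives $E\sum_{n\le T}\xi_n\zeta_n\le K'\Gamma$, with $K'$ depending only on $\rho$.

By Jensen's inequality, $E\sqrt{C^i_TC^j_T}\le(K'\Gamma)^{1/(2p)}$. By (17), the last sum in (18) is at most $\Gamma^{-1+1/(2p)+o(1)}$. Since $2p>1$, this proves (a).

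**(b)** By (a), $E\sigma\ge\gamma$ and $\Gamma\le\gamma(1+\gamma^{-\kappa})$. Some $\Gamma_i$ is at most $N\gamma$, so $t=O(\log\gamma)$.

Suppose $ET\ge\gamma$ and $\max_iJ_i(T)/w_i=t'<t$. Pass each observation to $T$ independently with probability $t'/t$, and discard the rest. By Wald's identity, the resulting rule lies in $\mathcal C(d)$ and has run length at least $\gamma t/t'$. Hence $t/t'\le1+\gamma^{-\kappa}$, and $t-t'=O(\gamma^{-\kappa}\log\gamma)$. Decreasing $\kappa$ gives (b).

**(c)** We first bound the hazard rate of $\sigma$. Put
$$u_n=P(\sigma>n),\qquad e_n=\max_iE[(C_n^i)^p;\sigma>n],\qquad A=\min_iA_i\ge\gamma^{1-o(1)} .$$
By (19) and Markov's inequality,
$$e_{n+1}\le\rho(u_n+e_n),\qquad u_n-u_{n+1}\le NA^{-p}\rho(u_n+e_n).$$
Choose $B$ with $\rho(1+B)<B$. For large $\gamma$, induction gives, for all $n$,
$$e_n\le Bu_n,\qquad u_n-u_{n+1}\le NBA^{-p}u_n\le\gamma^{-1/2}u_n .$$

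Let $m=\lceil\eta\log\gamma\rceil$. Let $D$ maximize the likelihood of the last $\min(m,\sigma)$ observations. By Hölder's inequality,
$$P_{\nu,i}(\sigma\le\nu+m\mid\sigma>\nu)\le\big(EL_1(i)^{1+\delta}\big)^{m/(1+\delta)}\,(m\gamma^{-1/2})^{\delta/(1+\delta)} .$$
For small fixed $\eta>0$, this is at most a negative power of $\gamma$.

For $n>\nu+m$, the last $m$ observations have law $f_i$ and are independent of $\{\sigma>n-m\}$. Markov's inequality for the square root of the likelihood ratio gives
$$P_{\nu,i}(\sigma=n,\ D\ne i)\le N\rho_0^m\,P_{\nu,i}(\sigma>n-m).$$
The sum over these $n$ is at most $N\rho_0^md_iu_\nu$. Since $d_i=O(\log\gamma)$, (c) follows. ∎

## 7. Proof of Theorem 5

### Lower bound

The term $\log\gamma/I_i$ follows from (16). For the other term, fix $\varepsilon\in(0,\frac13)$. Suppose that, for arbitrarily small $\beta$, some procedure has $\operatorname{Err}\le\beta$ and
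$$J_i\le t':=(1-3\varepsilon)|\log\beta|/I_i^* .$$
Put $n=\lfloor(1+\varepsilon)t'\rfloor$. Markov's inequality gives
$$P_{0,i}(T\le n,\ D=i)\ge\frac{\varepsilon}{1+\varepsilon}-\beta .$$
By the strong law, with $P_{0,i}$-probability tending to one, for all $k\le n$ and $j\ne i$,
$$\frac{\Lambda_{0,k}(i)}{\Lambda_{0,k}(j)}\le e^{(1+\varepsilon)nI_{ij}},\qquad\frac{\Lambda_{0,k}(i)}{\Lambda_{k-1,k}(j)}\le e^{(1+\varepsilon)nI_i}.$$
Change measure on each event $\{T=k,D=i\}$. For small $\beta$, this gives
$$\beta\ge P_{0,j}(D=i)\ge\tfrac\varepsilon4e^{-(1+\varepsilon)nI_{ij}},$$
$$n\beta\ge\sum_{k=1}^nP_{k-1,j}(T=k,D=i)\ge\tfrac\varepsilon4e^{-(1+\varepsilon)nI_i}. \tag{20}$$
Together these imply $n\beta\ge\frac\varepsilon4\,\beta^{(1+\varepsilon)^2(1-3\varepsilon)}$. The exponent is less than $1$ and $n=O(|\log\beta|)$, so this fails for small $\beta$.

### Upper bound

We use moving windows, in the spirit of [15]. Fix $\varepsilon>0$ and put $m_i=\lceil(1+2\varepsilon)t_i\rceil$ and $m=\max_im_i$. For $n\ge m_i$, let $B_{i,n}$ be the event that
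$$\Lambda_{n-m_i,n}(i)\ge e^{(1+\varepsilon)t_iI_i}\quad\text{and}\quad\Lambda_{n-m_i,n}(i)\ge e^{(1+\varepsilon)t_iI_i^*}\max_{j\ne i}\ \max_{n-m_i\le l\le n}\Lambda_{l,n}(j).$$
Stop at the first $n$ at which some $B_{i,n}$ occurs, and choose such an $i$.

*Delay.* Suppose the observations in the window have law $f_i$. Then, in probability,
$$\frac{\log\Lambda_{n-m_i,n}(i)}{m_i}\to I_i,\qquad\frac{\max_l\log\Lambda_{l,n}(j)}{m_i}\to(I_i-I_{ij})^+ .$$
Since $I_i-(I_i-I_{ij})^+=\min(I_i,I_{ij})\ge I_i^*$, the probability of $B_{i,n}$ tends to one. Disjoint windows after the change are independent of each other and of the past. Hence $J_i\le(1+o(1))m_i$.

*Window probabilities.* Under $P_{\nu,j}$, the window has likelihood ratio $\Lambda_{l,n}(j)$ with respect to $P$, for some $l\in[n-m_i,n]$. Changing measure gives, for all $n$, $\nu$ and $j$,
$$\sum_iP(B_{i,n})\le p_0:=\sum_ie^{-(1+\varepsilon)t_iI_i},\qquad\sum_{i\ne j}P_{\nu,j}(B_{i,n})\le q_0:=\sum_ie^{-(1+\varepsilon)t_iI_i^*}.$$
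The $t_i$ are all of the same order. So for some $c_0>0$,
$$p_0\le N\gamma^{-1}e^{-c_0m},\qquad q_0\le N\beta e^{-c_0m}.$$

*False alarms.* Since $P(T\le n)\le np_0$, we have $ET\ge1/(2p_0)$. This eventually exceeds $\gamma$.

*Misidentification.* Let $u_n=P(T>n)$, with $u_n=1$ for $n\le0$. The event $\{T>n-m\}$ is independent of each $B_{i,n}$, so $u_{n-1}-u_n\le p_0u_{n-m}$.

Once $4mp_0\le1$, we have $u_{n-m}\le2u_n$ for all $n$. This follows by the induction familiar from the Lovász local lemma. The claim is trivial for $n\le0$, and the claim at $n-m$ gives
$$u_{n-m}-u_n\le mp_0u_{n-2m}\le2mp_0u_{n-m}\le u_{n-m}/2 .$$
In particular, every $u_n$ is positive. The same independence holds under $P_{\nu,j}$. So eventually, uniformly in $\nu$,
$$P_{\nu,j}(T>\nu,\ D\ne j)\le q_0\sum_{n>\nu}P_{\nu,j}(T>n-m)\le q_0(2m+J_j)\,u_\nu<\beta u_\nu .$$
This proves feasibility, and also condition (3). Letting $\varepsilon\downarrow0$ slowly completes the proof. ∎

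**Remark.** Inequality (20) counts alarms that are caused by pre-change data but are raised just after a change of another type. The Bayesian counterpart of this effect appears in [21]. For a geometric prior with tail exponent $\mu$, weighting (20) by the prior gives the first-order lower bound $|\log\beta_{ji}|/(I_i+\mu)$, in the notation of [1]. So the delay formula in [1, Theorem 3] cannot hold at all relative error rates when $I_{ij}>I_i+\mu$.
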